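\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Si}{\Sigma}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{no}[thm]{Notation}

\begin{document}

\title[Betti Numbers of Moduli Spaces of Flat Connections]
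{Betti Numbers of Moduli Spaces of Flat Connections on Bordered and Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang-Mills Morse theory gives access to the equivariant cohomology of a space of flat connections. We compute the ordinary Betti numbers of the singular moduli space. For a surface with boundary we obtain all of them, for every compact connected Lie group. For a closed nonorientable surface $\Si$ we obtain those of degree less than $-\chi(\Si)$ for every simply connected simple group, and all of them for $SU(3)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this paper $G$ is a compact, connected Lie group, and cohomology has rational coefficients. The flat $G$-connections on a compact, connected surface $\Si$, taken up to gauge equivalence, form the moduli space
$$
\cM(\Si,G)=\Hom(\pi_1(\Si),G)/G.
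$$
For a closed orientable surface, Atiyah and Bott \cite{AB} computed the \emph{equivariant} Poincar\'e series of the representation variety from the Morse stratification of the Yang-Mills functional. Ho and Liu \cite{HL1} constructed the stratification over closed nonorientable surfaces. They were prompted by questions of Bott, Fukaya and Jeffrey about the Betti numbers of $\cM(\Si,G)$. The equivariant series for unitary bundles of rank two and three were then found in \cite{B1,HL2,B2}, and Baird proved that the $SU(2)$ and $SU(3)$ representation varieties are equivariantly formal \cite{B1,B3}.

The equivariant series counts each reducible connection together with the classifying space of its stabilizer, so it is not the Poincar\'e polynomial of $\cM(\Si,G)$. Much less is known about the latter. For $G=SU(2)$ it was computed by Cappell, Lee and Miller \cite{CLM} over closed orientable surfaces, and by Baird \cite{B0,B1} over closed nonorientable surfaces and surfaces with boundary.

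The difficulty is already present when $\Si$ has nonempty boundary. Then $\pi_1(\Si)$ is free of rank $g=1-\chi(\Si)$, and $\cM(\Si,G)=G^g/G$. Florentino and Lawton \cite{FL} showed that this space is a deformation retract of the character variety of the free group in the complexification $G^\bC$, and that $SU(3)^2/SU(3)$ is an $8$-sphere. Low-degree homotopy groups of these character varieties are computed in \cite{FLR,GLR}, and their point counts for $GL(n)$ in \cite{MR}. To our knowledge, for $g\geq 2$ the $8$-sphere is the only case of a simple group of rank greater than one in which the Poincar\'e polynomial has been found.

Call $G$ \emph{simple} if its Lie algebra is simple. Our results are the following.
\begin{enumerate}
\item When $\Si$ has nonempty boundary, we give a closed formula for the Poincar\'e polynomial of $\cM(\Si,G)$ for every $G$. This determines the Betti numbers of all character varieties of free groups in connected complex reductive groups. The formula involves only the Weyl group, so Langlands dual groups give the same answer. (Theorem \ref{thm:boundary}, Corollary \ref{thm:allG}, and Theorem \ref{thm:Un} for $U(n)$)
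\item When $\Si$ has nonempty boundary and $G$ is simple and simply connected, we show that $\cM(\Si,G)$ has the rational homotopy type of a wedge of spheres. (Theorem \ref{thm:wedge})
\item When $\Si$ is closed and nonorientable and $G$ is simple and simply connected, we compute $b_k(\cM(\Si,G))$ for $k<-\chi(\Si)$. For fixed $G$ and $k$, this covers all but finitely many such surfaces. (Theorem \ref{thm:stable})
\item We compute all Betti numbers of $\cM(\Si,SU(3))$ for every closed nonorientable surface $\Si\neq \RP^2$. (Theorem \ref{thm:SUthree})
\end{enumerate}

The main tool is a vanishing theorem which holds for arbitrary actions. Let $G$ be simple of rank $r$, with maximal torus $T$ and Weyl group $W$, and let $G$ act on a space $Y$. Filtering $Y/T$ by the dimension of the orbits gives a spectral sequence with columns $0,\ldots,r$. We prove that \emph{$W$ acts trivially on every column of the $E_2$ page except the last} (Theorem \ref{thm:vanishing}). For $Y=G^g$ this forces all the reduced cohomology into the last column. That column is then an Euler characteristic, which can be read off from equivariant cohomology by the Atiyah-Bredon sequence \cite{A,Br}.

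For $SU(2)$ the last step is the method of \cite{CLM,B1}. The Atiyah-Bredon sequence was applied to orbit spaces of torus actions with isolated fixed points by Ayzenberg and Masuda \cite{AM}. The homology of quotients of spheres by linear torus actions, which is related to our Proposition \ref{thm:linear}, was computed by Hughes and Swartz \cite{HS}.

We do not answer the question for closed surfaces in full. For a general group, the Betti numbers of degree at least $-\chi(\Si)$ remain undetermined, and we prove nothing about closed orientable surfaces.

The paper is arranged as follows. Section \ref{sec:orbit} introduces the spectral sequence and computes the Euler characteristics of its rows. Section \ref{sec:vanishing} contains the vanishing theorems. We apply them to surfaces with boundary in Section \ref{sec:boundary}. In Section \ref{sec:closed} we combine them with the Morse index formula of \cite{HL1} to treat closed nonorientable surfaces. Section \ref{sec:SUthree} is devoted to $SU(3)$.

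\section{Orbit Spaces and Equivariant Cohomology}\label{sec:orbit}

For a compact Lie group $K$, a \emph{$K$-space} will mean a locally compact, $K$-invariant, semialgebraic subset of a real representation of $K$. This class is closed under products, restriction to closed subgroups, and removal of closed invariant semialgebraic subsets. It is also closed under quotients by closed normal subgroups, as one sees by using invariant polynomials. Maps are only required to be continuous. We write $P_t(Y)=\sum_k t^k\dim H^k(Y)$.

\subsection{Reduction to the maximal torus}

Let $T\subset G$ be a maximal torus, of dimension $r$ and with Lie algebra $\ft$. Let $N$ be its normalizer and $W=N/T$. The space $G/N$ of maximal tori of $G$ is $\bQ$-acyclic.

\begin{lm}\label{thm:torus}
For a compact $G$-space $Y$ we have $H^*(Y/G)\cong H^*(Y/N)=H^*(Y/T)^W$.
\end{lm}
\begin{proof}
The fiber of $Y/N\to Y/G$ over the orbit of $y$ is the quotient of $G/N$ by the stabilizer of $y$. By Oliver's theorem \cite{O}, the quotient of a $\bQ$-acyclic compact manifold by a smooth action of a compact Lie group is $\bQ$-acyclic. The lemma follows from the Vietoris-Begle theorem.
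\end{proof}

\subsection{The orbit filtration}

Let $Y$ be a $T$-space, and let $Y_i$ be the closed set of points whose orbit has dimension at most $i$. For a subtorus $S\subset T$, let $Y^S$ be the fixed locus, and let $Y^{(S)}$ be the set of points whose stabilizer has identity component $S$. Only finitely many $Y^{(S)}$ are nonempty, and those with $\codim S=i$ partition $Y_i-Y_{i-1}$ into open and closed subsets. The filtration of $Y/T$ by the $Y_i/T$ gives a spectral sequence
\begin{equation}\label{eqn:E}
E_1^{i,q}(Y)=\bigoplus_{\codim S=i}H_c^{i+q}(Y^{(S)}/T)\ \Longrightarrow\ H_c^{i+q}(Y/T),\qquad 0\leq i\leq r.
\end{equation}
We write $E_k^i=\bigoplus_q E_k^{i,q}$. The spectral sequence depends only on the filtered space $Y/T$. It is contravariant for proper filtered maps and covariant for open inclusions. If $Y$ is a $G$-space, then $W$ acts on it.

The same filtration in equivariant cohomology gives
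\begin{equation}\label{eqn:A}
A^{i,q}(Y)=\bigoplus_{\codim S=i}H_{T,c}^{i+q}(Y^{(S)})\ \Longrightarrow\ H_{T,c}^{i+q}(Y).
\end{equation}
Let $S^\perp$ be the subtorus orthogonal to $S$ for a rational $W$-invariant inner product on $\ft$. Then $S^\perp\times S\to T$ is a finite covering, and $S^\perp$ acts on $Y^{(S)}$ with finite stabilizers. Hence
\begin{equation}\label{eqn:AE}
H^*_{T,c}(Y^{(S)})\cong H_c^*(Y^{(S)}/T)\otimes H^*(BS).
\end{equation}
For a $G$-space, this isomorphism is equivariant under the stabilizer of $S$ in $W$. It shows that pulling back to the Borel construction embeds $E_1(Y)$ as a subcomplex of $A(Y)$.

A compact $T$-space is \emph{equivariantly formal} if $\dim H^*(Y)=\dim H^*(Y^T)$, or equivalently, if the Serre spectral sequence for $H_T^*(Y)$ degenerates. The fixed loci of subtori are then equivariantly formal as well. We will use the following result.

\begin{thm}[{Atiyah \cite{A}, Bredon \cite{Br}; see also \cite{AFP}}]\label{thm:AB}
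If $Y$ is a compact, equivariantly formal $T$-space, then the sequence
$$
0\to H_T^q(Y)\to A^{0,q}(Y)\to A^{1,q}(Y)\to\cdots\to A^{r,q}(Y)\to 0
$$
is exact for every $q$.
\end{thm}

Call a map of graded vector spaces a \emph{$d$-isomorphism} if it is bijective in degrees less than $d$ and injective in degree $d$. We allow $d=\infty$. For \eqref{eqn:E} and \eqref{eqn:A} the degree meant is $i+q$.

\begin{lm}\label{thm:compare}
Let $f_j:Y\to Z_j$ be finitely many equivariant maps of compact $T$-spaces, and let $Z_j'\subset Z_j$ be closed $T$-subspaces. Suppose that
$$
\bigoplus_j H^*\bigl(Z_j^S,(Z'_j)^S\bigr)\to H^*(Y^S)
$$
is a $d$-isomorphism for every subtorus $S$, including the trivial one. Then so are the chain maps
$$
\bigoplus_j E_1(Z_j-Z_j')\to E_1(Y),\qquad \bigoplus_j A(Z_j-Z_j')\to A(Y),
$$
and so are the maps they induce on cohomology.
\end{lm}
\begin{proof}
We have $Y^S\cap Y^{S'}=Y^{SS'}$. By the Mayer-Vietoris sequence, the five lemma, and induction, the hypothesis extends from fixed loci to finite unions of them. It then extends to the pairs $(Y^S,\bigcup_{S'}Y^{S'})$, where $S'\supsetneq S$ runs through the identity components of the stabilizers in all the given spaces. By iterated Gysin sequences it extends to the $T/S$-equivariant and the $T$-equivariant cohomology of these pairs. These groups are the summands of \eqref{eqn:E} and \eqref{eqn:A}. Finally, a chain map which is a $d$-isomorphism induces a $d$-isomorphism on cohomology.
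\end{proof}

\subsection{Euler characteristics of the rows}

For a subtorus $S\subset T$, with Lie algebra $\fs$, let $L_S$ be its centralizer in $G$. This group is connected. Its roots are the roots of $G$ which are trivial on $S$, and we denote its Weyl group by $W_S$.

\begin{no}
Let $\cL$ be the set of identity components of intersections of kernels of roots, including $T$ itself. For $w\in W$, let $\cL^w=\{S\in\cL\mid wS=S\}$, ordered by inclusion, and let $\mu_w$ be the M\"obius function of this poset. Given polynomials $p_U(w)\in\bQ[t]$ for $w\in W$ and $U\in\cL^w$, define
\begin{equation}\label{eqn:Theta}
\Theta(p)=\frac{1}{|W|}\sum_{w\in W}\ \sum_{\substack{S,U\in\cL^w\\ S\subset U}}
\frac{\mu_w(S,U)\,p_U(w)}{\det(1-t^2w\mid \ft/\fs)}.
\end{equation}
\end{no}

Let $Y=\Hom(\pi,G)$, where $\pi$ is a finitely generated group. Then $Y^S=\Hom(\pi,L_S)$ is fixed by the center of $L_S$, so $Y^{(S)}$ is empty unless $S\in\cL$. If $U\in \cL^w$, then $w$ acts on $H^*(Y^U)$ through any of its representatives in $N$.

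\begin{pro}\label{thm:euler}
Suppose that $Y=\Hom(\pi,G)$ is equivariantly formal, and let $p_U(w)=\sum_k t^k\,\Tr(w\mid H^k(Y^U))$. Then
$$
\sum_{i,q}(-1)^i t^q\dim E_2^{i,q}(Y)^W=\Theta(p).
$$
\end{pro}
\begin{proof}
Fix $w\in W$. For $S\in\cL^w$ of codimension $i$, let
$$
e_S=(-1)^i\sum_q t^q\,\Tr\bigl(w\mid H_c^{i+q}(Y^{(S)}/T)\bigr).
$$
Apply Theorem \ref{thm:AB} to $Y^U$, where $U\in\cL^w$, and take the trace of $w$. The summands with $wS\neq S$ do not contribute. By \eqref{eqn:AE} and the degeneration of the Serre spectral sequence, we get
\begin{equation}\label{eqn:trace}
\frac{p_U(w)}{\det(1-t^2w\mid\ft)}=\sum_{S\in\cL^w,\ S\supset U}\frac{e_S}{\det(1-t^2w\mid\fs)}.
\end{equation}
M\"obius inversion gives
$$
e_S=\sum_{U\in\cL^w,\ U\supset S}\frac{\mu_w(S,U)\,p_U(w)}{\det(1-t^2w\mid\ft/\fs)}.
$$
The sum of the $e_S$ over $\cL^w$ is $\sum(-1)^it^q\,\Tr(w\mid E_1^{i,q})$. We may replace $E_1$ by $E_2$ here, since $d_1$ preserves $q$. Now average over $w$.
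\end{proof}

\begin{ex}\label{ex:Theta}
$G=SU(3)$. Here $\cL$ consists of the trivial group, three conjugate circles, and $T$. Let $P_0=P_t(Y)$, and let $P_1=P_t(Y^S)$ for one of the circles $S$. Let $p_1,p_2,p_3$ be the values of $p_T(w)$ for $w$ of order $1,2,3$. Since $W_U$ acts trivially on $H^*(Y^U)$, we have
\begin{align*}
\Theta(p)={}&\frac{P_0}{(1-t^4)(1-t^6)}-\frac{t^2P_1}{(1-t^2)(1-t^4)}\\
&+\frac{t^2(1+t^2)\,p_1}{6(1-t^2)^2}+\frac{t^2p_2}{2(1+t^2)}+\frac{t^2(1+t^2)\,p_3}{3(1+t^2+t^4)}.
\end{align*}
\end{ex}

\section{Vanishing Theorems}\label{sec:vanishing}

No equivariant formality is assumed in this section.

\subsection{Cylinders and circles}

Let $B$ be a locally compact space with a finite filtration by closed subsets $B_i$. Filter $B\times[0,1]$ by the subsets
$$
(B_i\times\{0,1\})\cup (B_{i-1}\times[0,1]),
$$
and give $B\times[0,1)$ the induced filtration. Each of these spaces has a spectral sequence as in \eqref{eqn:E}.

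\begin{lm}\label{thm:cylinder}
We have $E_2(B\times[0,1))=0$. The inclusions of the two ends of the cylinder induce the same map $E_2(B\times[0,1])\to E_2(B)$.
\end{lm}
\begin{proof}
The decomposition of $[0,1)$ into $(0,1)$ and $\{0\}$ gives a short exact sequence of complexes
$$
0\to E_1^{i-1}(B)\to E_1^i(B\times[0,1))\to E_1^i(B)\to 0.
$$
Its connecting map is the suspension isomorphism, which proves the first statement. Restriction to either end of $B\times[0,1]$ is surjective on $E_1$, with kernel isomorphic to $E_1(B\times[0,1))$. So both restrictions are isomorphisms on $E_2$, and both are inverse to the map induced by the projection to $B$.
\end{proof}

\begin{lm}\label{thm:circle}
Let $Y$ be a $T$-space and $S\subset T$ a circle. Regard $Y^\circ=(Y-Y^S)/S$ as a $T/S$-space. There is an exact sequence
$$
E_2^{i-1,q+1}(Y^\circ)\to E_2^{i,q}(Y)\to E_2^{i,q}(Y^S).
$$
It is $W_S$-equivariant if $Y$ is a $G$-space.
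\end{lm}
\begin{proof}
Each $Y^{(S')}$ is either contained in $Y^S$ or disjoint from it. So
$$
0\to E_1(Y-Y^S)\to E_1(Y)\to E_1(Y^S)\to 0
$$
is a short exact sequence of complexes. If $y\notin Y^S$, the $T/S$-orbit of its image in $Y^\circ$ has dimension $\dim(Ty)-1$. Thus $(Y-Y^S)/T$ and $Y^\circ/(T/S)$ are the same space, and their filtrations differ by a shift of one.
\end{proof}

\subsection{The action of the Weyl group}

In this subsection $G$ is simple and $Y$ is a $G$-space.

\begin{lm}\label{thm:reflection}
Let $S\subset T$ be a circle, and let $\iota^*:E_2(Y)\to E_2(Y^S)$ be the restriction. Then $\iota^*\circ w=\iota^*$ for every $w\in W$.
\end{lm}
\begin{proof}
Let $\gamma$ be a root which is nontrivial on $S$, so that $T=(\ker\gamma)\cdot S$. The three-dimensional subgroup of $G$ attached to $\gamma$ commutes with $\ker\gamma$. Choose a path $k_u$, $0\leq u\leq 1$, in this subgroup from the identity to a representative of the reflection $s_\gamma$. Define
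$$
h:Y^S/T\times[0,1]\to Y/T,\qquad h(Ty,u)=Tk_uy.
$$
This is well defined, because $k_u\,ab\,y=a\,k_uy$ for $a\in\ker\gamma$, $b\in S$ and $y\in Y^S$. It is proper because $G$ is compact.

The stabilizer of $k_uy$ in $T$ contains $T_y\cap\ker\gamma$, so
$$
\dim (Tk_uy)\leq \dim(Ty)+1.
$$
For $u=0,1$ the orbits $Tk_uy$ and $Ty$ have the same dimension. Hence $h$ is a filtered map, and $\iota^*\circ s_\gamma=\iota^*$ by Lemma \ref{thm:cylinder}.

It remains to see that the subgroup $W'$ generated by these $s_\gamma$ is $W$. The remaining reflections fix $S$ pointwise, so they normalize $W'$. Thus $W'$ is normal. Since $G$ is simple, the $W$-orbit of any root spans $\ft^*$, and so contains a root which is nontrivial on $S$. Therefore $W'$ contains every reflection.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $G$ be simple of rank $r$, and let $Y$ be a $G$-space. Then $W$ acts trivially on $E_2^i(Y)$ for all $i<r$.
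\end{thm}
\begin{proof}
We use induction on $r$. If $r=1$, the map $E_2^0(Y)\to E_2^0(Y^T)=E_1^0(Y)$ is injective, and Lemma \ref{thm:reflection} applies with $S=T$.

Let $r\geq2$, and let $\beta$ be a simple root. The Dynkin diagram has an end node other than $\beta$. Remove it, and let $S$ be the circle on which the remaining $r-1$ simple roots are trivial. Then $L_S/S$ is simple of rank $r-1$, its Weyl group $W_S$ contains $s_\beta$, and $Y^\circ$ is an $L_S/S$-space.

Consider the sequence of Lemma \ref{thm:circle} with $i<r$. By induction $W_S$ acts trivially on its first term. By Lemma \ref{thm:reflection}, $W_S$ acts trivially on the image of its second map. A representation of a finite group over $\bQ$ is semisimple, so $W_S$ acts trivially on $E_2^i(Y)$. Hence every simple reflection acts trivially.
\end{proof}

\subsection{Products with the group and with representations}

Let $T$ act on $G$ by conjugation.

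\begin{pro}\label{thm:product}
Let $G$ be simple of rank $r$, and let $Y$ be a compact $T$-space. Then the projection induces isomorphisms $E_2^i(Y)\cong E_2^i(G\times Y)$ for $i<r$.
\end{pro}
\begin{proof}
Let $B=G/T\times Y$, with the diagonal action of $T$. The right action of $W$ on $G/T$ commutes with it.

\noindent
{\bf 1.} Claim: $W$ acts trivially on $E_2^i(B)$ for $i<r$.

Let $T\times G$ act on $G\times Y$ by $(a,b)\cdot(x,y)=(axb^{-1},ay)$, and let $Y'$ be the quotient by $T\times\{1\}$. This is a $G$-space. The quotient by $\{1\}\times T$ is $B$. Both $T\times\{1\}$ and $\{1\}\times T$ act freely. So the stabilizer of $(x,y)$ in $T\times T$ is isomorphic to the $T$-stabilizer of its image in $B$, and also to that of its image in $Y'$. Hence $B/T=Y'/T$ as filtered spaces with $W$-action, and the claim follows from Theorem \ref{thm:vanishing} for $Y'$.

\noindent
{\bf 2.} Let $\hat G=(G/T\times T)/W$. This is the space of pairs consisting of a maximal torus of $G$ and an element of that torus. It has equivariant projections to $G/N$ and to $G$. Passing to the quotient by $W$ does not change the identity components of the stabilizers, so
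$$
E_2(\hat G\times Y)=\bigl(E_2(B)\otimes H^*(T)\bigr)^W,\qquad E_2(G/N\times Y)=E_2(B)^W.
$$
Since $G$ is semisimple, $H^*(T)^W=\bQ$. By Claim 1, the map $E_2^i(G/N\times Y)\to E_2^i(\hat G\times Y)$ is therefore an isomorphism for $i<r$.

\noindent
{\bf 3.} A subtorus $S$ normalizes a maximal torus exactly when that torus lies in $L_S$. So $(G/N)^S$ is the space of maximal tori of $L_S$, which is $\bQ$-acyclic. The fiber of $\hat G^S\to G^S=L_S$ over $x$ is the space of maximal tori of the connected centralizer of $x$ in $L_S$, which is $\bQ$-acyclic as well. By the Vietoris-Begle theorem and Lemma \ref{thm:compare},
$$
E_2(Y)\cong E_2(G/N\times Y),\qquad E_2(G\times Y)\cong E_2(\hat G\times Y).
$$
All the maps used commute with the projections to $Y$, and the proposition follows.
\end{proof}

Starting from a point and applying Proposition \ref{thm:product} $g$ times, we obtain:

\begin{cor}\label{thm:free}
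Let $G$ be simple of rank $r$. Then $E_2^{0,0}(G^g)=\bQ$, and all other $E_2^{i,q}(G^g)$ with $i<r$ vanish.
\end{cor}

For closed surfaces we also need a linear version.

\begin{pro}\label{thm:linear}
Let $T$ be a torus of dimension $r$, and let $V$ be a complex representation whose weights span $\ft^*$. Then $E_2^i(Y\times V)=0$ for every $T$-space $Y$ and all $i<r$.
\end{pro}
\begin{proof}
We use induction on $r$, the case $r=0$ being empty. After absorbing some summands of $V$ into $Y$, we may assume that $V=\bC\oplus V'$ is a sum of $r$ lines with independent weights. Let $S$ be the circle which acts trivially on $V'$. It acts nontrivially on $\bC$.

Apply Lemma \ref{thm:circle} to $Y\times V$ with $i<r$. Since $(Y\times V)^\circ=(Y\times\bC)^\circ\times V'$, the first term vanishes by induction. The second map factors through $E_2(Y^S\times V)$. Put $B=(Y^S\times V')/T$. Then $(Y^S\times V)/T=B\times[0,\infty)$, filtered as in Lemma \ref{thm:cylinder}. So $E_2(Y^S\times V)=0$, and the second map vanishes too.
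\end{proof}

\section{Flat Connections on Surfaces with Boundary}\label{sec:boundary}

In this section $\Si$ is a compact, connected surface with nonempty boundary, orientable or not, and $g=1-\chi(\Si)$. Thus $\cM(\Si,G)=G^g/G$.

\subsection{The Poincar\'e polynomial}

Let $w\in W$ and $U\in\cL^w$. Then $w$ normalizes $W_U$. Choose homogeneous generators of the ring of $W_U$-invariant complex polynomials on $\ft$ which are eigenvectors of $w$. Let $d_1,\ldots,d_r$ be their degrees and $\epsilon_1,\ldots,\epsilon_r$ their eigenvalues, and define
\begin{equation}\label{eqn:h}
h_U(w)=\prod_{j=1}^r\bigl(1+\epsilon_jt^{2d_j-1}\bigr).
\end{equation}
The ring $H^*(L_U)$ is naturally the exterior algebra on the indecomposables of $H^*(BL_U)=H^*(BT)^{W_U}$, with degrees lowered by one. So $h_U(w)$ is the graded trace of $w$ on $H^*(L_U)$.

\begin{thm}\label{thm:boundary}
Let $G$ be simple of rank $r$. With the notation \eqref{eqn:Theta} and \eqref{eqn:h},
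$$
P_t(\cM(\Si,G))=1+(-t)^r\bigl(\Theta(h^g)-1\bigr).
$$
\end{thm}
\begin{proof}
By Corollary \ref{thm:free}, the only class of $E_2(G^g)$ outside the last column is the unit. So the spectral sequence degenerates at $E_2$, and Lemma \ref{thm:torus} gives
$$
P_t(G^g/G)=1+t^rQ(t),\qquad Q(t)=\sum_q t^q\dim E_2^{r,q}(G^g)^W.
$$
The space $G^g$ is equivariantly formal, since it and its fixed locus $T^g$ both have total Betti number $2^{rg}$. Its $U$-fixed locus is $L_U^g$. By Proposition \ref{thm:euler}, $1+(-1)^rQ(t)=\Theta(h^g)$.
\end{proof}

\begin{cor}\label{thm:allG}
Let $G$ be any compact, connected Lie group, with center of dimension $z$ and simple factors $G_1,\ldots,G_m$. Then
$$
P_t(\cM(\Si,G))=(1+t)^{gz}\prod_{j=1}^mP_t(\cM(\Si,G_j)).
$$
This is also the Poincar\'e polynomial of $\Hom(\pi_1(\Si),G^\bC)/\!/G^\bC$. It depends only on $g$ and on the representation of $W$ on $\ft$. In particular it is the same for $G$ and for its Langlands dual.
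\end{cor}
\begin{proof}
There is a finite covering $G'=U(1)^z\times\prod_jG_j\to G$. On the fixed locus of any subtorus, $(G')^g\to G^g$ restricts to a finite covering of connected groups, which is an isomorphism in rational cohomology. The formula follows from Lemmas \ref{thm:compare} and \ref{thm:torus}. The second statement follows from the deformation retraction of \cite{FL}. For the third, note that $\cL$ is the lattice of intersections of reflecting hyperplanes, and that $W_U$ is the pointwise stabilizer of the Lie algebra of $U$.
\end{proof}

\subsection{The rational homotopy type}

\begin{thm}\label{thm:wedge}
Let $G$ be simple. Then $\cM(\Si,G)$ is formal, and all cup products of its classes of positive degree vanish. If $G$ is also simply connected, then $\cM(\Si,G)$ is simply connected and rationally homotopy equivalent to a wedge of spheres.
\end{thm}
\begin{proof}
We may assume $g\geq1$. Let $Y=G^g$, and let $x\in H^k(Y/T)$ with $k>0$. By Corollary \ref{thm:free}, $x$ lies in the last step of the filtration, so it restricts to zero on $Y_{r-1}/T$. In particular its image in $H_T^k(Y)$ restricts to zero on $Y^T$. That image is therefore zero by Theorem \ref{thm:AB}. Since $H^*((Y-Y_{r-1})/T)=H_T^*(Y-Y_{r-1})$, the class $x$ also restricts to zero on $(Y-Y_{r-1})/T$.

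Triangulate the semialgebraic pair $(Y/N,Y_{r-1}/N)$. Let $O_1$ be an open regular neighborhood of $Y_{r-1}/N$, and let $O_2$ be the complement of $Y_{r-1}/N$. Taking $W$-invariants above, we see that every class of positive degree on $Y/N$ vanishes on $O_1$ and on $O_2$. So the Mayer-Vietoris connecting homomorphism is surjective in positive degrees.

This homomorphism is induced by a map from $Y/N$ to the suspension of $O_1\cap O_2$. A suspension is formal, with trivial products \cite[\S13]{FHT}. Choose a graded subspace $K$ of its reduced cohomology which maps isomorphically onto $H^{>0}(Y/N)$. Then $\bQ\oplus K$, with zero differential and $K\cdot K=0$, is a rational model of $Y/N$. By Lemma \ref{thm:torus} it is also a model of $Y/G$.

Since $G$ is connected, $\pi_1(Y)\to\pi_1(Y/G)$ is surjective. So $Y/G$ is simply connected if $G$ is, and $\bQ\oplus K$ is then the model of a wedge of spheres.
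\end{proof}

\subsection{The unitary groups}

For a series $f=\sum_{n\geq1,\,q}a_{n,q}x^ns^q$, let $\Exp(f)=\prod(1-x^ns^q)^{-a_{n,q}}$, and let $\Log$ be the inverse operation. Define $c_n(s)$ by
$$
\sum_{n\geq0}c_n(s)x^n=\Exp\Bigl((1-s^2)\,\Log\sum_{n\geq0}x^n\prod_{j=1}^n\frac{(1-s^{2j-1})^g}{1-s^{2j}}\Bigr).
$$

\begin{thm}\label{thm:Un}
For every $n\geq1$,
$$
P_t(\cM(\Si,U(n)))=(1+t)^g+(-t)^{n-1}\bigl(c_n(-t)-(1+t)^g\bigr).
$$
\end{thm}
\begin{proof}
For $G=U(n)$, the elements of $\cL$ correspond to the partitions of the set $\{1,\ldots,n\}$. Let $Z_n=(U(n)^g)^{(S)}/T$, where $S$ is the center. A partition with blocks of sizes $n_1,\ldots,n_k$ contributes $H_c^*(Z_{n_1}\times\cdots\times Z_{n_k})$ to \eqref{eqn:E}, in column $\sum(n_j-1)$. Hence $\bigoplus_nE_1(U(n)^g)^W$ is the free graded commutative algebra on $K=\bigoplus_{n\geq1}H_c^*(Z_n)^W$. Similarly, by \eqref{eqn:AE}, $\bigoplus_nA(U(n)^g)^W$ is the free graded commutative algebra on $K\otimes H^*(BU(1))$.

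Count a class of rank $n$ and bidegree $(i,q)$ with weight $(-1)^{i+q}s^qx^n$. If $e$ is the count of $K$, the counts of the two algebras are $\Exp(e)$ and $\Exp(e/(1-s^2))$. By Theorem \ref{thm:AB}, the coefficient of $x^n$ in the second is the Poincar\'e series of $H^*(U(n)^g)\otimes H^*(BU(n))$ at $t=-s$. So $\Exp(e)=\sum c_n(s)x^n$, that is,
$$
c_n(-t)=\sum_{i,q}(-1)^it^q\dim E_1^{i,q}(U(n)^g)^W.
$$
This settles $n=1$. For $n\geq2$, the proof of Corollary \ref{thm:allG} gives $E_1(U(n)^g)\cong H^*(U(1)^g)\otimes E_1(SU(n)^g)$. So $c_n(-t)=(1+t)^g\,\Theta(h^g)$, where $\Theta$ is taken for $SU(n)$. Now apply Theorem \ref{thm:boundary} and Corollary \ref{thm:allG}.
\end{proof}

\begin{ex}
$G=SU(2)$. Theorem \ref{thm:boundary} gives
$$
P_t(G^g/G)=1+t-\frac{t(1+t^3)^g}{1-t^4}+\frac{t^3}{2}\Bigl(\frac{(1+t)^g}{1-t^2}-\frac{(1-t)^g}{1+t^2}\Bigr),
$$
which is Baird's formula \cite{B0}.
\end{ex}

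\begin{ex}\label{ex:freeSUthree}
$G=SU(3)$. By Example \ref{ex:Theta}, $P_t(G^g/G)$ is equal to
\begin{align*}
F_g(t)={}&1-t^2+\frac{t^2(1+t^3)^g(1+t^5)^g}{(1-t^4)(1-t^6)}-\frac{t^4(1+t)^g(1+t^3)^g}{(1-t^2)(1-t^4)}\\
&+\frac{t^4(1+t^2)(1+t)^{2g}}{6(1-t^2)^2}+\frac{t^4(1-t^2)^g}{2(1+t^2)}+\frac{t^4(1+t^2)(1-t+t^2)^g}{3(1+t^2+t^4)}.
\end{align*}
We have $F_2=1+t^8$, in agreement with \cite{FL}, and
$$
F_3=1+6t^8+3t^{10}+3t^{11}+t^{12}+3t^{13}+t^{16}.
$$
\end{ex}

\begin{ex}
$g=2$. We have
\begin{align*}
P_t(Sp(2)^2/Sp(2))&=1+2t^7+t^{10},\\
P_t(G_2^2/G_2)&=1+2t^7+t^8+t^{10}+2t^{11}+t^{14},\\
P_t(SU(4)^2/SU(4))&=1+2t^{12}+t^{15}.
\end{align*}
By Theorem \ref{thm:wedge}, the last space is rationally $\bS^{12}\vee\bS^{12}\vee\bS^{15}$.
\end{ex}

\section{Flat Connections on Closed Nonorientable Surfaces}\label{sec:closed}

From now on $\Si$ is the connected sum of $g+1$ copies of $\RP^2$. Again $g=1-\chi(\Si)$, and $g$ is the genus of the orientable double cover. For a compact, connected Lie group $L$, let
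$$
X(L)=\Hom(\pi_1(\Si),L)=\{(x_0,\ldots,x_g)\in L^{g+1}\mid x_0^2\cdots x_g^2=1\}.
$$
Let $\rho:X(L)\to L^g$ be the map which forgets $x_0$. Let
$$
o:X(L)\to H^2(\Si;\pi_1(L))=\pi_1(L)/2
$$
be the topological type of the flat bundle. In this section $g\geq2$.

\subsection{A consequence of the Morse stratification}

Let $P$ be a principal $L$-bundle over $\Si$, with space of connections $\cA(P)$ and based gauge group $\cG_0(P)$. We use the following facts from \cite[Sections 5.2 and 5.4]{HL1}. The Yang-Mills flow stratifies $\cA(P)$ by countably many submanifolds. The open stratum deformation retracts onto the space of flat connections. Every other stratum has real codimension
$$
d_\mu=\sum_{\alpha(\mu)>0}\bigl(\alpha(\mu)+g-1\bigr),
$$
where the sum is over a nonempty set of roots. In particular $d_\mu\geq g$.

\begin{lm}\label{thm:YM}
The map $(\rho,o):X(L)\to L^g\times\pi_1(L)/2$ induces a $(g-1)$-isomorphism in cohomology.
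\end{lm}
\begin{proof}
By transversality, as in \cite[Section 4]{R}, the open stratum is $(g-2)$-connected. So is the space of flat connections. Dividing by the free action of $\cG_0(P)$, we get a $(g-1)$-connected map
$$
X(L)_P\to\cA(P)/\cG_0(P)\simeq\Map_*(\Si,BL)_P,
$$
where the subscript selects the topological type $P$.

Holonomy extends $\rho$ to the target. There it is the map which restricts to the wedge of the loops $x_1,\ldots,x_g$. Collapsing this wedge in $\Si$ gives $\RP^2$, and the collapse is an isomorphism on $H^2(\,\cdot\,;\pi_1(L))$. So the homotopy fiber of $\Map_*(\Si,BL)_P\to L^g$ is one component of $\Map_*(\RP^2,BL)$. All its homotopy groups are finite, so it is $\bQ$-acyclic.
\end{proof}

\subsection{Betti numbers of low degree}

For $w\in W$ and $U\in\cL^w$, let $\nu_U(w)$ be the number of fixed points of $w$ in the finite group $\pi_1(L_U)/2$.

\begin{thm}\label{thm:stable}
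Let $G$ be simple and simply connected, of rank $r$. Then
$$
P_t(\cM(\Si,G))\equiv 1+(-t)^r\bigl(\Theta(\nu h^g)-1\bigr)\pmod{t^{g-1}}.
$$
\end{thm}
\begin{proof}
Let $X=X(G)$ and $d=g-1$. We will compare $X$ with products of $G^g$ and representation spheres.

\noindent
{\bf 1.} Choose $m>0$ divisible by the number of components of every $T$-stabilizer in $X$. For a homomorphism $\chi:\pi_1(T)\to\{\pm1\}$, let $V_\chi$ be the sum of the lines of weight $m\alpha$, where $\alpha$ runs through the positive roots with $\chi(\alpha^\vee)=-1$. Recall that $\pi_1(L_S)$ is the quotient of $\pi_1(T)$ by the coroots of $L_S$. So
$$
V_\chi^S=0\iff \chi\text{ factors through }\pi_1(L_S)/2.
$$

If $\chi\neq1$, the weights of $V_\chi$ span $\ft^*$. To see this, let $\mathfrak{v}\subset\ft$ be the span of the coroots on which $\chi=-1$. It is nonzero because $G$ is simply connected. Suppose that $\chi(\alpha^\vee)=-1$, that $\chi(\beta^\vee)=1$, and that $\alpha,\beta$ are not orthogonal. Then $\chi(s_\beta\alpha^\vee)=-1$, so $\beta^\vee\in\mathfrak{v}$. Thus every coroot lies in $\mathfrak{v}$ or is orthogonal to it, and $\mathfrak{v}=\ft$ because $G$ is simple.

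\noindent
{\bf 2.} Let $X_\chi$ be the union of the $X^S=X(L_S)$ with $V_\chi^S=0$. The locally constant functions $\chi\circ o$ on these sets agree on their intersections, because $o$ is natural under extension of the structure group. So they extend to a continuous $T$-invariant function $\phi_0:X\to\bR$.

If $x\notin X_\chi$, then by the choice of $m$ the stabilizer of $x$ fixes a nonzero vector of $V_\chi$. By the equivariant Tietze theorem, there is then an equivariant map $X\to V_\chi$ which is nonzero at $x$. Since $\phi_0^{-1}(0)$ is compact, we can find equivariant maps $\phi_1,\ldots,\phi_n:X\to V_\chi$, with $n\geq g$, such that $(\phi_0,\ldots,\phi_n)$ vanishes nowhere. Normalizing gives an equivariant map $f_\chi$ from $X$ to the unit sphere $\bS_\chi$ of $\bR\oplus V_\chi^{\oplus n}$. On $X_\chi$ it is equal to $(\chi\circ o,0)$.

\noindent
{\bf 3.} Claim: the maps $(\rho,f_\chi):X\to Z_\chi=G^g\times\bS_\chi$, with $Z'_\chi=G^g\times\{(-1,0)\}$, satisfy the hypothesis of Lemma \ref{thm:compare}.

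Fix a subtorus $S$. If $V_\chi^S\neq0$, then $H^*(Z_\chi^S,(Z'_\chi)^S)$ vanishes in degrees less than $2n$. If $V_\chi^S=0$, this group is $H^*(L_S^g)$, and it maps to $H^*(X^S)$ by
$$
a\mapsto\tfrac12(1+\chi\circ o)\,\rho^*a.
$$
As $\chi$ runs through the characters of $\pi_1(L_S)/2$, the functions $\frac12(1+\chi)$ form a basis of the functions on that group. So the claim follows from Lemma \ref{thm:YM}.

\noindent
{\bf 4.} We have $Z_\chi-Z'_\chi\cong G^g\times V_\chi^{\oplus n}$. Apply Corollary \ref{thm:free} for $\chi=1$ and Proposition \ref{thm:linear} for $\chi\neq1$. By Lemma \ref{thm:compare}, the only nonzero group $E_2^{i,q}(X)$ with $i<r$ and $i+q<d$ is $E_2^{0,0}(X)=\bQ$. As in the proof of Theorem \ref{thm:boundary}, it follows that
$$
P_t(X/G)\equiv1+(-t)^r\Bigl(\sum_{i,q}(-1)^it^q\dim E_2^{i,q}(X)^W-1\Bigr)\pmod{t^d}.
$$
It remains to show that the inner sum is congruent to $\Theta(\nu h^g)$ modulo $t^{d-r}$.

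\noindent
{\bf 5.} Let $U\in\cL$. Since $(X^U)^S=X^{US}$, Lemma \ref{thm:compare} also applies to the $U$-fixed loci. The spaces $Z_\chi^U$ are equivariantly formal and retract equivariantly onto $(Z_\chi')^U$. So by Theorem \ref{thm:AB}, the complex $A(X^U)$ has no cohomology in bidegree $(i,q)$ when $i>0$ and $i+q<d$. By \eqref{eqn:A}, the sequence of Theorem \ref{thm:AB} for $X^U$ is then exact for $q<d-r$.

By Lemma \ref{thm:YM}, the graded trace of $w$ on $H^*(X^U)$ is congruent to $\nu_U(w)h_U(w)^g$ modulo $t^d$. The same lemma shows that all classes of degree less than $d$ on $X^U$ have equivariant extensions, so the Serre spectral sequence degenerates in that range. Hence \eqref{eqn:trace} holds modulo $t^{d-r}$ with $p=\nu h^g$. The rest of the proof of Proposition \ref{thm:euler} preserves this congruence.
\end{proof}

\section{$SU(3)$-Connections on Closed Nonorientable Surfaces}\label{sec:SUthree}

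In this section $G=SU(3)$, $X=X(G)$ and $g\geq1$. (For $g=0$ the moduli space consists of two points.) The spectral sequence has three columns, and the middle one need not vanish. We will compute the first two directly.

\subsection{Fixed loci of subtori}

We start from two results of Baird.

\begin{thm}[{\cite{B1}}]\label{thm:Btwo}
For $\epsilon=\pm1$, the space
$$
X_\epsilon=\{(y_0,\ldots,y_g)\in SU(2)^{g+1}\mid y_0^2\cdots y_g^2=\epsilon\}
$$
is equivariantly formal for the maximal torus $U(1)$. Its fixed locus consists of two copies of $U(1)^g$, exchanged by the involution $y_0\mapsto-y_0$. Let $z$ generate $H^2(BU(1))$. Restriction to one copy maps the invariant part of $H^*_{U(1)}(X_\epsilon)$ onto $\bigoplus_{l\geq k}H^k(U(1)^g)z^l$. It maps the anti-invariant part onto $\bigoplus_{k+l\geq g}H^k(U(1)^g)z^l$ if $\epsilon=(-1)^g$, and onto $z$ times this module otherwise.
\end{thm}

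\begin{thm}[{\cite{B2,B3}}]\label{thm:Bthree}
The space $X$ is equivariantly formal, and
$$
P_t(X)=(1+t^3)^g(1+t^5)^g+t^{3g}(1+t)^{2g}(1+t^2+t^4).
$$
\end{thm}

Let $R=H^*(BT)$ and $\Lambda=H^*(T)^{\otimes g}$, and let $T_2\subset T$ be the subgroup of elements of order at most two. The coordinates $(x_1,\ldots,x_g)$ and $\tau=x_0\cdots x_g$ identify $X^T$ with $T^g\times T_2$. So $H_T^*(X^T)$ is the space of functions $f:T_2\to\Lambda\otimes R$.

For a positive root $\alpha$, let $S_\alpha=\ker\alpha$ and $\sigma_\alpha=\alpha^\vee(-1)\in T_2$. We write $\alpha$ for the corresponding class in $H^2(BT)$, $\xi_\alpha$ for the corresponding class in $H^1(T)$, and $\eta_\alpha$ for a nonzero class orthogonal to $\xi_\alpha$. Use the basis $1,\xi_\alpha,\eta_\alpha,\xi_\alpha\eta_\alpha$ of $H^*(T)$, and let $\Lambda_\alpha^k\subset\Lambda$ be the span of the monomials in which $\xi_\alpha$ occurs $k$ times. Define
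$$
M_\alpha^+=\bigoplus_k\Lambda_\alpha^k\otimes\alpha^kR,\qquad
M_\alpha^-=\bigoplus_k\Lambda_\alpha^k\otimes\alpha^{g-k}R.
$$
Let $M_\alpha\subset H_T^*(X^T)$ be the image of $H_T^*(X^{S_\alpha})$.

\begin{lm}\label{thm:local}
The module $M_\alpha$ has the same $s_\alpha$-invariants as
$$
M'_\alpha=\bigoplus_{\chi:T_2\to\{\pm1\}}\chi\cdot M_\alpha^{\chi(\sigma_\alpha)},
$$
where the sum is over the characters of $T_2$. Moreover,
$$
P_t(X^{S_\alpha})=(1+t)^g\bigl(2(1+t^3)^g+(1+t^2)(t+t^2)^g\bigr).
$$
\end{lm}
\begin{proof}
The centralizer of $S_\alpha$ is $U(2)=(SU(2)\times U(1))/\{\pm1\}$. So $X^{S_\alpha}$ is the quotient of
$$
\coprod_{\epsilon=\pm1}X_\epsilon\times\{s\in U(1)^{g+1}\mid(s_0\cdots s_g)^2=\epsilon\}
$$
by a free action of $\{\pm1\}^{g+1}$. By averaging, an equivariant class on $X^T$ extends to $X^{S_\alpha}$ if and only if its pullback extends to this covering space. On the fixed locus we have $\epsilon=\alpha(\tau)$, and $y_0\mapsto-y_0$ sends $\tau$ to $\sigma_\alpha\tau$. By Theorem \ref{thm:Btwo}, $f\in M_\alpha$ if and only if, for all $\tau$,
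$$
f(\tau)+f(\sigma_\alpha\tau)\in M_\alpha^+,\qquad
f(\tau)-f(\sigma_\alpha\tau)\in
\begin{cases}M_\alpha^-,&\alpha(\tau)=(-1)^g,\\ \alpha M_\alpha^-,&\alpha(\tau)\neq(-1)^g.\end{cases}
$$
The degrees of a basis of this free $R$-module give $P_t(X^{S_\alpha})$.

The module $M'_\alpha$ is defined by the same conditions, with $\alpha M_\alpha^-$ replaced by $M_\alpha^-$. Now $s_\alpha\tau$ is $\tau$ or $\sigma_\alpha\tau$ according as $\alpha(\tau)$ is $1$ or $-1$. So if $f$ is invariant, $s_\alpha$ multiplies $f(\tau)-f(\sigma_\alpha\tau)$ by $\alpha(\tau)$. On the other hand, $s_\alpha$ acts on $M_\alpha^-/\alpha M_\alpha^-$ by $(-1)^g$. Hence the two sets of conditions are equivalent for invariant $f$.
\end{proof}

\subsection{The first two columns}

Let $H=H^*(X^T)$. Since each $X^{S_\alpha}$ is equivariantly formal, the first differential of $A(X)$ is the natural map
$$
H\otimes R\to\bigoplus_{\alpha>0}(H\otimes R)/M_\alpha.
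$$
The subcomplex $E_1(X)$ has $E_1^0=H$. Its term $E_1^1$ is the sum of the images of $H^*_{T/S_\alpha}(X^T)=H[\alpha]$. By Theorem \ref{thm:AB}, every cocycle in $E_1^1$ comes from $H\otimes R$. Therefore
\begin{equation}\label{eqn:columns}
E_2^0(X)=H\cap\bigcap_\alpha M_\alpha,\qquad
E_2^1(X)=\frac{\bigcap_\alpha(M_\alpha+H[\alpha])}{H+\bigcap_\alpha M_\alpha},
\end{equation}
where $q$ is the degree in $H\otimes R$. By Lemma \ref{thm:local} and averaging over $s_\alpha$, the $W$-invariants in \eqref{eqn:columns} do not change when each $M_\alpha$ is replaced by $M'_\alpha$.

Denote the positive roots by $\alpha_1,\alpha_2,\alpha_3$. Let $v_1,v_2,v_3\in H^1(T)$ be pairwise independent, let $n,m_1,m_2,m_3\geq0$ be integers, and let $V=H^1(T)^{\otimes n}$. Let $F_a^k\subset V$ be the span of the decomposable tensors in which at most $k-m_a$ factors differ from $v_a$. Put $N_a=\sum_kF_a^k\otimes\alpha_a^kR$, and define
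$$
K^0=V\cap\bigcap_aN_a,\qquad K^1=\frac{\bigcap_a(N_a+V[\alpha_a])}{V+\bigcap_aN_a}.
$$

\begin{lm}\label{thm:algebra}
We have $K^0=K^1=0$, with two exceptions.
\begin{enumerate}
\item[(i)] If $n=0$ and all $m_a$ vanish, then $K^0=\bQ$ and $K^1=0$.
\item[(ii)] If $n=0$ and exactly one $m_a$ is nonzero, then $K^0=0$, and $K^1$ has the basis $\alpha_a^j$, $0<j<m_a$.
\end{enumerate}
\end{lm}
\begin{proof}
The space $F_a^0$ is spanned by $v_a^{\otimes n}$ if $m_a=0$, and is zero otherwise. This gives the statements about $K^0=\bigcap_aF_a^0$. The values of $K^1$ in (i) and (ii) are immediate.

Suppose we are in neither case. Let $f\in\bigcap_a(N_a+V[\alpha_a])$ be a homogeneous $V$-valued polynomial of degree $j\geq1$. Fix $a$, and write $f=f'+u\alpha_a^j$ with $u\in V$ and $f'\in\sum_{k<j}F_a^k\otimes\alpha_a^kR$. It suffices to show that $u\in F_a^j$, for then $f\in N_a$. This is clear if $j\geq m_a+n$, so assume that $j<m_a+n$.

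Let $b,c$ be the other two indices. On the line $\alpha_b=0$, the polynomial $f$ takes values in $F_b^0$, and $\alpha_a$ does not vanish identically. So $u\in F_b^0+F_a^{j-1}$, and likewise $u\in F_c^0+F_a^{j-1}$. If $m_b>0$ or $m_c>0$, we are done. Otherwise $n\geq1$, and
$$
u\equiv\lambda v_b^{\otimes n}\equiv\lambda'v_c^{\otimes n}\pmod{F_a^{j-1}}
$$
for some scalars $\lambda,\lambda'$. Rescale so that $v_c=v_a+v_b$. Since $j-1\leq m_a+n-2$, the space $F_a^{j-1}$ is spanned by tensors with at least two factors $v_a$. So $v_b^{\otimes n}$ and $v_c^{\otimes n}$ are independent modulo $F_a^{j-1}$. Hence $\lambda=\lambda'=0$.
\end{proof}

\begin{pro}\label{thm:twocolumns}
We have $E_2^0(X)^W=\bQ$, and
$$
\sum_qt^q\dim E_2^{1,q}(X)^W=D_g(t),\qquad\text{where } D_g(t)=\sum_{0<k<g/2}t^{4(g-k)}.
$$
\end{pro}
\begin{proof}
Decompose $H=\bigoplus_\chi\chi\cdot\Lambda$, and decompose $\Lambda$ by choosing one of $H^0(T)$, $H^1(T)$, $H^2(T)$ in each of its $g$ factors. The modules $M'_\alpha$ respect this decomposition. Consider a summand with $n_0,n,n_2$ factors of the three kinds. Its part of $M_{\alpha_a}^{\pm}$ is the module $N_a$ above, with
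$$
(v_a,m_a)=(\eta_{\alpha_a},n_2)\ \text{ for }M^+_{\alpha_a},\qquad
(v_a,m_a)=(\xi_{\alpha_a},n_0)\ \text{ for }M^-_{\alpha_a}.
$$
No two roots of $SU(3)$ are orthogonal, so the $v_a$ are pairwise independent for every choice of signs.

If $\chi=1$, then $(m_1,m_2,m_3)=(n_2,n_2,n_2)$. By Lemma \ref{thm:algebra}, the only contribution is the unit in $E_2^{0,0}$.

The three characters $\chi\neq1$ are permuted transitively by $W$. Take the one with $\chi(\sigma_{\alpha_1})=1$. Its stabilizer is generated by $s_{\alpha_1}$, and $(m_1,m_2,m_3)=(n_2,n_0,n_0)$. By Lemma \ref{thm:algebra}, only the summand with $n_2=g$ contributes. It gives the classes $\omega\alpha_1^j$, $0<j<g$, in the middle column, where $\omega$ is the top class of $\Lambda$. The reflection $s_{\alpha_1}$ multiplies $\omega\alpha_1^j$ by $(-1)^{g+j}$. So the invariant classes have $j=g-2k$ and $q=2g+2j=4(g-k)$.
\end{proof}

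\subsection{The Poincar\'e polynomial}

\begin{thm}\label{thm:SUthree}
Let $\Si$ be the connected sum of $g+1\geq2$ copies of $\RP^2$, and let $F_g$ be as in Example \ref{ex:freeSUthree}. Then
\begin{align*}
P_t(\cM(\Si,SU(3)))={}&F_g(t)+(t+t^2)D_g(t)+\frac{t^{3g+2}(1+t)^{2g}-t^4(1+t)^g(1+t^3)^g}{(1-t^2)(1-t^4)}\\
&+\frac{t^4(1+t^2-2t^g)(1+t)^{2g}}{2(1-t^2)^2}+\frac{t^4(1-t^2)^g}{2(1+t^2)}.
\end{align*}
\end{thm}
\begin{proof}
The only possible higher differential is $d_2:E_2^0\to E_2^2$. It vanishes on $W$-invariants, because $E_2^0(X)^W$ is spanned by the unit. Let $Q(t)=\sum_qt^q\dim E_2^{2,q}(X)^W$. Lemma \ref{thm:torus} and Proposition \ref{thm:twocolumns} give $P_t(X/G)=1+tD_g+t^2Q$, and Proposition \ref{thm:euler} gives $\Theta(p)=1-D_g+Q$. Hence
$$
P_t(X/G)=1+t^2\bigl(\Theta(p)-1\bigr)+(t+t^2)D_g.
$$
We evaluate $\Theta(p)$ by Example \ref{ex:Theta}. The polynomials $P_0$ and $P_1$ are given by Theorem \ref{thm:Bthree} and Lemma \ref{thm:local}. From $X^T=T^g\times T_2$ we get
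$$
p_1=4(1+t)^{2g},\qquad p_2=2(1-t^2)^g,\qquad p_3=(1-t+t^2)^g.
$$
Substituting these, and separating the terms which make up $F_g$, gives the formula.
\end{proof}

\begin{ex}
For the Klein bottle ($g=1$), the moduli space is $\bQ$-acyclic. For $g=2$ its Poincar\'e polynomial is $1+t^8$. For $g=3$ it is
$$
1+3t^6+11t^7+22t^8+13t^9+9t^{10}+4t^{11}+t^{12}+3t^{13}+t^{16}.
$$
\end{ex}

\end{document}
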